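# Loop observables in four-dimensional quantum field theory see only linking numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all observables localized in a spatial region of arbitrary topology, for bosonic generally covariant quantum field theories in 3+1 dimensions that satisfy the split property and Haag duality for halves of doubles and have no pointlike superselection charges. From the local algebras we reconstruct a locally compact abelian group $G$ with a symplectic self-duality $\omega$. The observables of a region are generated by local ones and by unitary loop operators with charges in $G$, whose commutators are $\omega^{\text{linking number}}$. No fields, gauge group, conditional expectation or finiteness of the index is assumed. In particular, the observables near a knot are algebraically indistinguishable from those near an unknot.

## 1. Introduction

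An observable can commute with all local observables outside a solid torus without being generated by the local observables inside it. Wilson and 't Hooft loops are the standard examples. What are all such observables, and which topological information do they carry?

**Previous results.** Following Roberts [17], Buchholz, Ciolli, Ruzzi and Vasselli [5] proved that commutators of fluxes of closed two-form fields are proportional to linking numbers. They closed with the hope that in non-abelian theories a refinement would yield knot invariants such as the Jones polynomial. Casini, Huerta, Magán and Pontello [6] argued heuristically that loop observables are always labelled by an abelian group, a one-form symmetry in the sense of [12].

The strongest result known to me is due to Casini and Magán [7]. They derive an abelian group, show that knots carry the same classes of operators as the unknot, and show that commutators depend only on linking numbers. Their hypotheses include strong additivity, transportability, a "weak modularity" property, and **finite Jones index**. This leaves two problems.

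1. Finite index excludes all continuous and all infinite groups. It thus excludes the electromagnetic field and the linking phenomenon of [5].
2. They obtain $G=A\times\hat A$ only up to a possible extra factor $\mathbb Z_2$, whose loops would anticommute with linked copies of themselves. No Lagrangian gauge theory has such a factor, but it is not excluded in [7].

**What is new.** We solve both problems for bosonic generally covariant theories. The result is an analogue for loops of the Doplicher–Roberts reconstruction theorem [8], at arbitrary index. The existence of unitary loop operators, their transportability, and the local compactness and self-duality of $G$ are all conclusions. We also prove that regions with the same linking data have isomorphic nets of observables. This rules out knot invariants arising from the algebraic relations among observables, as hoped for in [5].

Our hypotheses are not a subset of those of [7], which concern a single net on flat space. We use that the theory can be placed on curved spaces. We make no claim about fermionic theories, or about expectation values in particular states.

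## 2. Axioms and main theorem

We describe a theory by its algebras on Cauchy surfaces. Let $\mathcal M$ be the class of closed oriented Riemannian 3-manifolds diffeomorphic to the double $DP$ of a compact 3-dimensional submanifold $P\subsetneq S^3$, possibly disconnected. An open set $U\subset M$ is a *half* if $(M,U)\cong(DP,\operatorname{int}P)$. For example, a ball is a half of $S^3$.

We write $O\Subset U$ if $\bar O\subset U$, and $O_\varepsilon$ for the $\varepsilon$-neighbourhood of $O$. The letters $O,U$ denote open sets and $K,J$ compact sets. Hilbert spaces are separable, and $\mathcal L(\mathcal H)$ denotes the bounded operators.

**(A1) Nets.** Each $M\in\mathcal M$ carries von Neumann algebras $A(O)\subset\mathcal L(\mathcal H_M)$. Algebras of disjoint sets commute, $A(\bigcup O_i)=\bigvee A(O_i)$, and $A(M)=\mathcal L(\mathcal H_M)$.

Put
$$B(K)=A(M\setminus K)',\qquad \mathfrak A(U)=\bigcup_{O\Subset U}A(O),\qquad \mathfrak B(U)=\bigcup_{K\subset U}B(K).$$
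Thus $\mathfrak B(U)$ consists of all observables localized in $U$, and $\mathfrak A(U)$ of those generated locally in $U$.

**(A2) Local covariance.** An orientation-preserving isometry $e:U\to U'$ between open subsets of members of $\mathcal M$ induces isomorphisms $\alpha_e:A(O)\to A(eO)$ for $O\Subset U$. They are compatible with restriction and composition.

**(A3) Time evolution.** Let two metrics on $S^3$ agree outside $K$, and let $\varepsilon>0$. There is an isomorphism $\kappa$ between their global algebras with $\kappa^{\pm1}(A(O))\subset A(O_\varepsilon)$ for all $O$, and with $\kappa=\alpha_{\rm id}$ outside $K_\varepsilon$.

**(A4) Split property.** On $S^3$, if $O\Subset O'\ne\emptyset$, there is a type I$_\infty$ factor between $A(O)$ and $A(O')$.

**(A5) Haag duality.** $\mathfrak B(U)=\mathfrak A(U)$ for every half $U$.

**(A6) No pointlike charges.** $\mathfrak B(U)=\mathfrak A(U)$ if $U\subset S^3$ is a union of two balls with disjoint closures.

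Axioms (A2) and (A3) are the equal-time form of local covariance and the time-slice axiom [4], with locally quasi-equivalent states. For (A3), one changes the metric so quickly that light travels less than $\varepsilon$; compare [9, 11]. Axiom (A5) is wedge duality across a bifurcate Killing horizon [18], and is analogous to the vacuum axiom of [3]. Axiom (A6) corresponds to "$\pi_0$-completeness" in [7]. Section 9 verifies all six axioms for the Maxwell field. They are expected for pure Yang–Mills theory, which has not been constructed.

Fix $S=S^3$ with any metric, and let $\mathcal H=\mathcal H_S$. A *domain* is the interior $U\neq\emptyset,S$ of a compact smooth 3-submanifold. Its *exterior* is $S\setminus\bar U$. A *re-embedding* of $U$ is an orientation-preserving embedding $e:\bar U\to\tilde S$, where $\tilde S$ is a 3-sphere with a metric making $e$ isometric. Such a metric exists for every embedding.

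A *loop operator in $U$* is a unitary $W\in\mathfrak B(U)$ with $W\mathfrak A(U)W^*=\mathfrak A(U)$. Let $\mathcal G(U)$ be the group of loop operators modulo the unitaries of $\mathfrak A(U)$.

**Theorem.** *Assume (A1)–(A6). There are a second countable locally compact abelian group $G$ and a continuous bicharacter $\omega:G\times G\to\mathbb T$ with the following properties.*

**(a)** *$\omega$ identifies $G$ with its Pontryagin dual, and $\omega(g,g)=1$ for all $g$.*

**(b)** *For a tube $T$ around any oriented knot $k$, the group $\mathcal G(T)$ is canonically isomorphic to $G$. Let $W_g(k)$ be any loop operator of class $g$. For knots with disjoint tubes,*
$$W_g(k)\,W_h(k')=\omega(g,h)^{\operatorname{lk}(k,k')}\,W_h(k')\,W_g(k).$$

**(c)** *Let $U$ be a domain, and let $k_1,\dots,k_n$ be disjoint knots forming a basis of $H_1(U;\mathbb Z)$, with fixed tubes $\Subset U$. Then*
$$\mathfrak B(U)=\bigcup_{O\Subset U}A(O)\vee\{W_g(k_i):g\in G,\ i\le n\}''. \tag{1}$$
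*An element of $\mathfrak B(U)$ lies in $\mathfrak A(U)$ if and only if it commutes with all $W_h(l)$ for knots $l$ in the exterior. Moreover $\mathcal G(U)\cong H_1(U;G)$.*

**(d)** *Let $e$ be a re-embedding of a connected domain $U$ that preserves the linking numbers of knots in $U$. Then $\alpha_e$ extends to an isomorphism $\mathfrak B(U)\to\mathfrak B(eU)$ that maps every $B(K)$ onto $B(eK)$.*

**Consequences.**

- If $G$ is finite, (a) implies $G\cong A\times\hat A$ with the standard pairing [16]. So there is no extra $\mathbb Z_2$.
- By (b) and (c), all observables in two disjoint domains commute if no cycle in one has nonzero linking number with a cycle in the other. This covers the Whitehead link.
- Any two links with the same pairwise linking numbers are related as in (d): match their tubes using Seifert framings, and join the tubes by a tree of thickened arcs. The change of linking numbers is a bilinear form on $H_1$ that vanishes on a basis. In particular every knot is equivalent in this sense to the unknot.

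The theorem applies to bounded regions in a time slice of Minkowski space. Indeed, a flat ball $b$ embeds isometrically in some $S$, and $B(K)=\mathfrak A(b)\cap\mathfrak A(b\setminus K)'$ for $K\subset b$ by (A5).

## 3. Tools

By (A1),
$$B(K)\cap B(J)=B(K\cap J),\qquad B(\emptyset)=\mathbb C,\qquad B(K)=\mathfrak B(U)\cap\mathfrak A(U\setminus K)'\quad(K\subset U). \tag{2}$$
We use three further facts without comment.

- By Baire's theorem, a von Neumann algebra contained in $\mathfrak A(U)$ lies in one $A(O)$ with $O\Subset U$.
- By (A2) and (A4), every nonempty open set in every $M$ carries a type I$_\infty$ factor.
- Taking commutants in (A4) gives a type I factor between $B(K)$ and $B(J)$ when $K\subset\operatorname{int}J$ in $S$.

**Lemma 1 (deformations).** *Let $\phi$ be the end of an isotopy of $S$ with compact support in $U$, and let $\varepsilon>0$. There is a unitary $u\in\mathfrak A(U)$ such that, for all $O$ and $K$,*
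$$u^{\pm1}A(O)u^{\mp1}\subset A((\phi^{\pm1}O)_\varepsilon),\qquad uB(K)u^*\subset B\big(\overline{(\phi K)_\varepsilon}\big).$$
*It can be chosen as a product of such unitaries, each localized in an arbitrarily small ball.*

*Proof.* Factor $\phi$ into diffeomorphisms supported in small balls $b\Subset U$. It suffices to treat one factor. Apply (A3) to the metric of $S$ and its pull-back, and compose $\kappa$ with $\alpha_\phi$. This gives an automorphism $\operatorname{Ad}u$ of $\mathcal L(\mathcal H)$ with the first property, trivial outside a compact subset of $b$. Thus $u\in\mathfrak B(b)=\mathfrak A(b)$. The second property follows by taking commutants. ∎

**Lemma 2 (separated regions).** *Let $b_j$ be finitely many balls with disjoint closures, let $K_j\subset b_j$, and let $\mathcal S_j\subset\mathfrak A(b_j)$ be self-adjoint sets. Then*
$$B\big(\textstyle\bigcup K_j\big)\cap\big(\bigcup\mathcal S_j\big)'=\bigvee_j\big(B(K_j)\cap\mathcal S_j'\big).$$

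*Proof.* All balls but the last can be enclosed in one ball missing the last, so by induction we may take two balls. By (A6) and (A4), the left side lies in a spatial tensor product $A(O_1)\otimes A(O_2)$ with $O_j\Subset b_j$, inside a product of type I factors containing the $A(b_j)$. It commutes with $R_j=A(b_j\setminus K_j)\vee\mathcal S_j''$. By the commutation theorem for tensor products it lies in $\bigotimes_j(A(O_j)\cap R_j')$. Now use (2). The reverse inclusion is clear. ∎

The *entries* of a unitary $Y:\mathcal H\otimes\mathcal K\to\mathcal H$ are the operators $Y(\,\cdot\otimes\eta)$, $\eta\in\mathcal K$. The next lemma adapts the argument of [13] that two-interval duality excludes superselection sectors.

**Lemma 3 (implementation).** *Let $K\subset U\subset S$. Let $\rho$ be a unital $*$-endomorphism of $\mathfrak A(U)$, normal on each $A(O)$ and equal to the identity on $\mathfrak A(U\setminus K)$. Then $\rho(a)=Y(a\otimes1)Y^*$ for a unitary $Y:\mathcal H\otimes\mathcal K\to\mathcal H$ with entries in $B(K)$.*

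*Proof.* Choose $K\subset O_0\subset O_1\Subset U$ with $\rho(A(O_0))\subset A(O_1)$. Call an open set *small* if its diameter is less than $\delta$. Choose $\delta$ so that small sets whose closure meets $K$ lie in $O_0$, and small sets that are not $\Subset U$ miss $O_1$.

On $A(O)$ with $O$ small, put $\pi=\rho$ if $O\Subset U$, and $\pi={\rm id}$ if $\bar O\cap K=\emptyset$. These representations are compatible, and disjoint small sets have commuting images. It suffices to extend $\pi$ normally to $\mathcal L(\mathcal H)$, since a normal representation of $\mathcal L(\mathcal H)$ is an amplification.

First let $b$ be a ball. Lemma 1 gives $u=u_1\cdots u_r$, with factors localized in balls of diameter less than $\delta/2$, such that $uA(b)u^*$ lies in the algebra of a small set. Put $v=\pi(u_1)\cdots\pi(u_r)$ and $\pi_b(a)=v^*\pi(uau^*)v$.

If $a$ is localized in a set of diameter less than $\delta/2$, then
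$$\pi(u_iau_i^*)=\pi(u_i)\pi(a)\pi(u_i)^*,$$
because the two regions are disjoint or have small union. If $\varepsilon$ and the localization region of $a$ are small enough, this applies at each of the $r$ steps and gives $\pi_b(a)=\pi(a)$. By additivity, $\pi_b$ is a normal extension of $\pi$ to $A(b)$.

Now take a height function $z:S\to[0,9]$ whose sublevel and superlevel sets are balls. We have normal extensions to $A(z<8)$ and $A(z>1)$, which agree on $A(1<z<8)$. Choose type I factors with
$$A(z<3)\subset F_-\subset A(z<4),\qquad A(z>6)\subset F_+\subset A(z>5).$$
Taking commutants in (A6) gives $F_0:=(F_-\vee F_+)'\subset A(2<z<7)$. So $\pi$ gives commuting normal representations of the type I factors $F_-,F_0,F_+$, hence a normal representation of their tensor product $\mathcal L(\mathcal H)$. It agrees with the two extensions on $F_+'\supset A(z<5)$ and on $F_-'\supset A(z>4)$ respectively. So it extends $\pi$. ∎

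### Loop operators

Let $\mathcal N(K)$ be the group of unitaries in $B(K)$ that normalize $A(O)$ for every $O\supset K$. It is closed in the unitary group, hence Polish.

The loop operators in $U$ are exactly the elements of $\bigcup_{K\subset U}\mathcal N(K)$. Indeed, let $W\in B(K)$ be a loop operator and let $K\subset O_0\Subset U$. Then $W^{\pm1}A(O_0)W^{\mp1}\subset A(O_1)$ for some $O_1$ with $O_0\subset O_1\Subset U$. Since $A(O)=A(O_0)\vee A(O\setminus K)$ for $O\supset \bar O_1$, we get $W\in\mathcal N(\bar O_1)$.

If $W\in\mathcal N(K)$ and $V\in\mathcal N(J)$ with $K\cap J=\emptyset$, then
$$\langle W,V\rangle:=WVW^*V^*\in B(K)\cap B(J)=\mathbb C.$$
This defines a bicharacter on $\mathcal G(U)\times\mathcal G(U')$ for disjoint $U,U'$.

For domains, write $U_1\prec U_2$ if $\bar U_2$ is obtained from $\bar U_1$ by adding a collar.

**Lemma 4.** *If $U_1\prec U_2$, then $\mathfrak B(U_1)\cap\mathfrak A(U_2)=\mathfrak A(U_1)$, and $\mathcal G(U_1)\to\mathcal G(U_2)$ is bijective.*

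*Proof.* Let $x\in B(K)\cap A(O)$ with $K\subset U_1$ and $O\Subset U_2$. An isotopy supported in $U_2\setminus K$ pushes $\bar O$ into $U_1$. The unitary $u$ of Lemma 1 commutes with $x$, so $x=uxu^*\in\mathfrak A(U_1)$. This proves the first claim and injectivity.

For a loop operator $W$ in $U_2$, choose $u\in\mathfrak A(U_2)$ with $uWu^*\in\mathfrak B(U_1)$. This unitary has the same class as $W$, and it normalizes $\mathfrak B(U_1)\cap\mathfrak A(U_2)=\mathfrak A(U_1)$. ∎

Hence the group $\mathcal G(k):=\mathcal G(T)$ does not depend on the tube $T$ around a knot $k$. Nearby knots share a tube, so these groups form a local system on the space of knots. The pairing is constant along isotopies of links.

**Transport.** Let $e$ be a re-embedding of $U$, and let $W\in\mathcal N(K)$ with $K\subset U$. Apply Lemma 3 in $\tilde S$ to $\alpha_e\circ\operatorname{Ad}W^{\pm1}\circ\alpha_e^{-1}$. The two resulting endomorphisms of $\mathcal L(\mathcal H_{\tilde S})$ are mutually inverse on generators, hence are inner automorphisms. So there is $\tilde W\in\mathcal N(eK)$, unique up to a phase, with
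$$\tilde W\alpha_e(a)\tilde W^*=\alpha_e(WaW^*),\qquad a\in\mathfrak A(U). \tag{3}$$
Modulo phases, $W\mapsto\tilde W$ is a group isomorphism, and it equals $\alpha_e$ on the unitaries of $\mathfrak A(U)$.

## 4. Doubling

The following map is a geometric substitute for the canonical endomorphism of a net of subfactors [14]. It needs no conditional expectation.

Let $U$ be a domain with boundary $\Sigma$. Choose an inner collar and write $S=P\cup(\Sigma\times[-1,1])\cup Q$. Extend the collar coordinate $t$ by $-1$ on $P$ and by $1$ on $Q$, so that $U=\{t<1\}$. Put $K_s=\{t\le s\}$ and $K^s=\{t\ge s\}$.

**Lemma 5.** *There is an injective unital $*$-homomorphism $\gamma:\mathfrak B(U)\to\mathfrak A(U)$, normal on each $B(K)$ and equal to the identity on $\mathfrak A(U\setminus K_{-1/2})$, such that*
$$\gamma(B(K_s))\subset\mathfrak A(t<s')\qquad\text{for }-\tfrac12\le s<s'<1.$$

*Proof.* Write $[L|R]$ for the collar with a copy of $L$ attached on the left and a copy of $R$ on the right, oriented by the collar. Extend the metric of the collar over a left copy of $Q$ and a right copy of $P$. Consider the cycle
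$$S=[P|Q]\longrightarrow[Q|Q]\longrightarrow[Q|P]\longrightarrow[P|P]\longrightarrow[P|Q]=S.$$
Here $[Q|P]$ is a sphere, and $[Q|Q]$ and $[P|P]$ are doubles. Across the first and third arrows the sets $\{t>-1\}$ are isometric. Across the second and fourth the sets $\{t<1\}$ are isometric.

At the first arrow, (A2) identifies the two algebras $A(t>-\frac12)$. Their commutants are properly infinite, so a unitary implements this identification. It maps $B(K_s)$ onto the algebra $B(t\le s)$ of $[Q|Q]$, which lies in $\mathfrak A(t<s')$ for every $s'>s$ by (A5). At the second arrow apply (A2).

Now use the inclusion $\mathfrak A\subset\mathfrak B$ in $[Q|P]$, and repeat both steps for the last two arrows. Let $\gamma$ be the composite. On $\{-\frac12<t<1\}$ each step is induced by the identity of the collar, so $\gamma$ is the identity there. ∎

Call a unital $*$-homomorphism $\beta:\mathfrak B(U)\to\mathcal L(\mathcal H\otimes\mathcal K)$ a *symmetry of $U$* if it is normal on each $B(K)$ and
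$$\beta(a)=a\otimes1\quad(a\in\mathfrak A(U)),\qquad \beta(B(K))\subset B(K)\otimes\mathcal L(\mathcal K)\quad(K\subset U).$$

Let $Y$ implement $\gamma|_{\mathfrak A(U)}$ as in Lemma 3. Then
$$\beta(x)=Y^*\gamma(x)Y \tag{4}$$
is an injective symmetry of $U$. Its localization property follows from (2).

There is a second source of symmetries. Let $\rho,K,Y$ be as in Lemma 3, and let $O$ be a domain with $K\subset O\subset U$ and $\rho(\mathfrak A(O))\subset\mathfrak A(O)$. Then
$$\hat\beta(y)=Y^*yY \tag{5}$$
is a symmetry of the exterior of $O$. Indeed, let $y\in B(J)$ with $J$ in that exterior. Since $y$ commutes with $\rho(\mathfrak A(O))$, the operator $\hat\beta(y)$ commutes with $\mathfrak A(O)\otimes1$. It also commutes with $A(S\setminus(K\cup J))\otimes1$, and these two algebras generate $A(S\setminus J)\otimes1$.

## 5. The unknotted solid torus

A unitary $Z$ on $\mathcal H\otimes\mathcal K$ is *decomposable* if $Z\in\mathcal L(\mathcal H)\otimes C$ for an abelian von Neumann algebra $C$. It is then a measurable family $(Z_\xi)$ of unitaries on $\mathcal H$, called its fibres.

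**Lemma 6.** *Let $T_0\prec T_1\prec T$ be unknotted solid tori, and let $\beta$ be a symmetry of $T$. There is a decomposable unitary $Z$, with fibres in $\mathcal N(S\setminus T_0)$, such that $\beta(x)=Z(x\otimes1)Z^*$ for $x\in B(\bar T_1)$.*

*Proof. Step 1: the coefficients of $\beta$ commute.* The *slices* of $\beta(x)$ are the operators $(\varphi\otimes{\rm id})\beta(x)$ with $\varphi\in\mathcal L(\mathcal H)_*$. Replacing $x$ by $uxu^*$, with $u\in\mathfrak A(T)$ unitary, does not change the set of slices.

Given $x_1,x_2\in\mathfrak B(T)$, use Lemma 1 to move them into thin tubes around two parallel copies of the core that lie in disjoint balls. By (A5) and (A4) there are commuting type I factors $F_1,F_2$ with $\beta(x_i)\in F_i\otimes\mathcal L(\mathcal K)$. Now $\beta(x_1)$ and $\beta(x_2)$ commute. Applying product functionals on $F_1\otimes F_2$ shows that their slices commute. So $\beta$ takes values in $\mathcal L(\mathcal H)\otimes C$ with $C$ abelian.

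*Step 2: construction of $Z$.* Choose a type I factor $F$ with $B(\bar T_1)\subset F\subset\mathfrak B(T)$, with matrix units $e_{ij}$. In $\mathcal L(\mathcal H)\otimes C$ the projections $e_{11}\otimes1$ and $\beta(e_{11})$ have central support $1$. They are properly infinite, because they commute with a type I$_\infty$ factor localized outside $T$. So there is $v\in\mathcal L(\mathcal H)\otimes C$ with $v^*v=e_{11}\otimes1$ and $vv^*=\beta(e_{11})$. The unitary
$$Z=\sum_i\beta(e_{i1})\,v\,(e_{1i}\otimes1)$$
implements $\beta$ on $F$.

*Step 3: the fibres are loop operators.* Testing on countable generating sets shows that almost every $Z_\xi$ commutes with $A(T_1)$ and satisfies $Z_\xi B(\bar T_0)Z_\xi^*\subset B(\bar T_0)$. Put $W=Z_\xi^*$ and $X=S\setminus\bar T_0$. Taking commutants gives $WA(X)W^*\subset A(X)$. We need the opposite inclusion.

Let $J\subset T_1\setminus\bar T_0$ be a thin tube around a meridian of $T_0$. This meridian is isotopic in $X$ to the core of $X$. So there is a unitary $u\in\mathfrak A(X)$ with $W':=uWu^*\in B(J)$. As $J$ lies in a ball inside $T_1$, we have $W'\in A(T_1)$, and $W'$ commutes with $W$. Hence
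$$w:=W^*W'=W'W^*=u\,(Wu^*W^*)\in A(X).$$
For $a\in A(X\setminus J)$ this gives $W^*aW=waw^*\in A(X)$. For $a\in A(T_1\setminus\bar T_0)$ we have $W^*aW=a$. These two algebras generate $A(X)$. So $W$ normalizes $A(X)$, and therefore every $A(O)=A(X)\vee A(O\cap T_1)$ with $O\supset\bar X$. ∎

**Proposition 7.** *If $T_0\prec T_1$ are unknotted solid tori, then $B(\bar T_0)\subset\mathcal N(\bar T_1)''$.*

*Proof.* Apply Section 4 to a larger solid torus, with a collar such that $\bar T_0=K_{-1/4}$ and $\bar T_1=K_0$. Take $\beta$ from (4), and $\hat\beta$ from (5) with $O=\{t<-\frac38\}$. Lemma 6 gives two decomposable unitaries:

- $Z$, with fibres in $\mathcal N(K^{1/2})$, implementing $\beta$ on $B(K_{3/4})$;
- $\hat Z$, with fibres in $\mathcal N(K_0)$, implementing $\hat\beta$ on $B(K^{-1/4})$.

Let $L=\mathcal N(K_0)''$, which contains $A(t<0)$. The entries of $Y\hat Z$ commute with $B(K^{-1/4})$, so they lie in $A(t<-\frac14)\subset L$. Since $\hat Z\in L\otimes\mathcal L(\mathcal K)$, the entries of $Y$ lie in $L$.

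For $x\in B(K_{-1/4})$ we have $\gamma(x)\in L$, hence $\beta(x)\in L\otimes\mathcal L(\mathcal K)$. Thus $Z_\xi xZ_\xi^*\in L$ for almost every $\xi$. But $\operatorname{Ad}Z_\xi$ multiplies each element of $\mathcal N(K_0)$ by a phase, so $Z_\xi$ normalizes $L$. Therefore $x\in L$. ∎

**Proposition 8.** *Let $T$ be an unknotted solid torus with exterior $T'$. Then $G_1=\mathcal G(T)$ and $G_2=\mathcal G(T')$ are second countable locally compact abelian groups, and $\langle\cdot,\cdot\rangle$ makes them Pontryagin duals.*

*Proof.* Suppose a loop operator in $T$ commutes with all loop operators in $T'$. By Proposition 7 it commutes with $\mathfrak B(T')$. So it lies in $\mathfrak A(T_2)$ for some $T_2\succ T$, and by Lemma 4 its class is trivial. The same holds with $T$ and $T'$ exchanged. The pairing is therefore nondegenerate, and both groups are abelian.

For $T_0\prec T$, the map $\mathcal N(\bar T_0)\to G_1$ is onto by Lemma 4, and its kernel is closed by nondegeneracy. So $G_1$ is a Polish group in the quotient topology. This topology is independent of $T_0$ by the open mapping theorem. The same applies to $G_2$, and the pairing is jointly continuous.

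Use the notation of the previous proof, with $T=\{t<\frac14\}$. Let $W\in\mathcal N(K_0)$ and $V\in\mathcal N(K^{1/2})$ have classes $g$ and $h$. Then $\beta(W)=W\otimes c(g)$ and $\hat\beta(V)=V\otimes d(h)$, where
$$c(g)=\int_{G_2}\overline{\langle g,h'\rangle}\,dE_2(h'),\qquad d(h)=\int_{G_1}\langle g',h\rangle\,dE_1(g').$$
Here $E_2$ and $E_1$ are the projection-valued measures obtained from the maps $\xi\mapsto[Z_\xi]$ and $\xi\mapsto[\hat Z_\xi]$.

Since $\gamma(W)\in\mathfrak A(T)$ commutes with $V$, the operators $\beta(W)$ and $\hat\beta(V)$ commute. This forces the Weyl relation
$$c(g)\,d(h)\,c(g)^*=\overline{\langle g,h\rangle}\,d(h).$$
Countably many of the characters $\langle\cdot,h\rangle$ separate the points of $G_1$, so these characters generate its Borel sets, and $d$ determines $E_1$. It follows that
$$c(g)E_1(\Delta)c(g)^*=E_1(\Delta+g)\qquad\text{for all Borel sets }\Delta. \tag{6}$$

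We now use the Weil–Mackey argument [15]. By inner regularity, some $\sigma$-compact subgroup of $G_1$ has full $E_1$-measure. By (6) so do all its cosets, so this subgroup is $G_1$. A $\sigma$-compact Polish group is locally compact by Baire's theorem. The same argument applies to $G_2$.

By (6) and the Stone–von Neumann–Mackey theorem [15], $c$ is a multiple of the regular representation of $G_1$. Its spectral measure is thus equivalent to Haar measure on $\hat G_1$. This measure is carried by the image of $G_2$, and a conull subgroup is the whole group. So $G_2\to\hat G_1$ is a continuous bijection of Polish groups, hence an isomorphism. ∎

## 6. Knots and linking numbers

A *system of meridians* of a handlebody consists of the boundaries, pushed slightly outside, of disjoint discs that cut it into a ball. A *standard handlebody* is a boundary connected sum of unknotted solid tori lying in disjoint balls, with their meridians $m_1,\dots,m_n$.

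**Lemma 9.** *Let $U\subset S$ be a handlebody with meridians $m_j$, and let $x\in\mathfrak B(U)$ commute with all loop operators on the $m_j$. Then $x\in\mathfrak A(U)$ if (i) $U$ is standard, or (ii) $x$ is a loop operator.*

*Proof.* (i) Let $x\in B(K)$ with $K\subset U$, and let $J_j$ be thin tubes around the $m_j$. By Proposition 7 and Lemma 2, $x$ commutes with $B(\bigcup J_j)$. So $x\in A(O)$ for $O=S\setminus\bigcup J_j$.

Perform zero-framed surgery on each $m_j$, well inside $J_j$. For one solid torus this produces its double $S^2\times S^1$. Taking connected sums, it produces in general a manifold $M$ of which $U$ is a half.

By (A2) we may regard $x$ as an element of the algebra $A(O)$ of $M$. By (2) it lies in the algebra $B(K)$ of $M$, hence in $\mathfrak A(U)$ by (A5). Since $U\subset O$, the same holds in $S$.

(ii) Re-embed a slightly larger handlebody, containing the meridians and their discs, so that $U$ becomes standard. Loop operators on the $m_j$ lie in algebras of balls in this larger handlebody. By (3), $\tilde x$ commutes with their transports. Apply (i) and transport back. ∎

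### The group $G$ and the proof of (b)

Identify $S$ minus a point with $\mathbb R^3$. The space $\mathbb R^3\times S^2\times(0,\infty)$ of oriented round circles is simply connected. So the groups $\mathcal G(k)$ of these circles are canonically identified with one topological group $G$.

The space of pairs of round circles with linking number $+1$ is connected: shrink the first circle, inside its flat disc, to a small meridian of the second. The pairing of any such pair therefore defines a single bicharacter $\omega$ on $G$. It is a self-duality by Proposition 8. Exchanging the circles gives $\omega(h,g)=\omega(g,h)^{-1}$.

Let $k$ be any oriented knot, with a small positive meridian $m$. Define the *charge* $g$ of a loop operator $W$ on $k$ by
$$\langle W,W_h(m)\rangle=\omega(g,h)\qquad(h\in G).$$
The charge is continuous in $W$, independent of the position of $m$, and invariant under isotopy.

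The charge map $\mathcal G(k)\to G$ is bijective. To see this, re-embed a tube containing $k$, $m$ and the disc of $m$ so that $k$ becomes unknotted. By (3), transport preserves the pairing of $k$ with $m$. The image is a Hopf link, so Proposition 8 applies.

The number $\langle W_g(k),W_h(k')\rangle$ is an isotopy invariant of the link, and it equals $1$ for split links. Let $k^+$ be a band sum of $k$ with a small positive meridian $m'$ of $k'$. A thin neighbourhood $U$ of $k\cup\text{band}\cup m'$ is a handlebody of genus two that misses $k'$. It has meridians encircling $k$ and $m'$ away from the band.

By the definition of charge, $W_g(k^+)W_g(k)^*W_g(m')^*$ commutes with the loop operators on both meridians. By Lemma 9(ii) it lies in $\mathfrak A(U)$. Hence
$$\langle W_g(k^+),W_h(k')\rangle=\omega(g,h)\,\langle W_g(k),W_h(k')\rangle.$$
Every crossing change between $k$ and $k'$ is such a move or its inverse, and crossing changes turn any two-component link into a split link. This proves (b).

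For an oriented link $l$, let $W_g(l)$ be the product of the $W_g$ of its components.

**Lemma 10.** *If $l$ is null-homologous in $O$, then $W_g(l)\in\mathfrak A(O)$. Consequently the class of $W_g(l)$ in $\mathcal G(O)$ depends only on $g$ and $[l]\in H_1(O)$.*

*Proof.* Take a Seifert surface for $l$ in $O$ without closed components, and treat each component separately. A thin neighbourhood of a component is a handlebody. Its meridians miss the surface, so they have linking number zero with its boundary. Apply (b) and Lemma 9(ii). For the last claim, note that $W_g(-k)W_g(k)$ has charge zero by (b). ∎

### Proof of (a)

It remains to show that $\omega(g,g)=1$. In an unknotted solid torus $T$, take two parallel copies $k_1,k_2$ of the core with linking number $1$. Put $W_i=W_g(k_i)$. By Lemma 10, $a=W_2W_1^*$ lies in $\mathfrak A(T)$.

Re-embed $T$ with a full twist, so that $ek_1\cup ek_2$ is split. Then $\tilde W_1$ commutes with $\tilde W_2$. It therefore commutes with $\alpha_e(a)$, which is a multiple of $\tilde W_2\tilde W_1^*$. By (3), $W_1$ commutes with $a$, and so with $W_2$. By (b), $\omega(g,g)=1$. ∎

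## 7. Arbitrary domains

**Lemma 11.** *Let $\beta$ be a symmetry of $U$. Let $k_1,\dots,k_n\subset U$ and $l_1,\dots,l_n\subset S$ be knots with disjoint tubes, and assume that the matrix $\operatorname{lk}(l_j,k_i)$ is unimodular. Then*
$$\beta(W_g(k_i))=W_g(k_i)\otimes c_i(g)=Z\,(W_g(k_i)\otimes1)\,Z^*.$$
*Here the $c_i(g)$ generate an abelian algebra $C$, and $Z\in\mathcal L(\mathcal H)\otimes C$ is a unitary whose fibres are products of loop operators on the $l_j$.*

*Proof.* For a loop operator $W$ in $U$, the operator $(W^*\otimes1)\beta(W)$ commutes with $\mathfrak A(U)\otimes1$. By (2) it equals $1\otimes c(W)$. The map $c$ is a representation of $\mathcal G(U)$ and is continuous on each $\mathcal N(K)$.

For a closed tube $J$, the charge map $\mathcal N(J)\to G$ is a continuous surjection of Polish groups. It is therefore open and has a Borel section. So the $c_i$ are continuous representations of $G$. They commute with each other by (b).

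By (a) and unimodularity, the spectral theorem gives a projection-valued measure $E$ on $G^n$ with
$$c_i(g)=\int\prod_j\omega(h_j,g)^{\operatorname{lk}(l_j,k_i)}\,dE(h).$$
Using Borel sections, put $Z=\int\prod_jW_{h_j}(l_j)\otimes dE(h)$, and apply (b). ∎

Call a domain $U$ *generated* if (1) holds for every basis. Call it *detected* if there are disjoint knots $l_j$, forming a homology basis of its exterior, such that every $x\in\mathfrak B(U)$ commuting with all $W_h(l_j)$ lies in $\mathfrak A(U)$. By Alexander duality, bases of a domain and of its exterior have a unimodular linking matrix.

**Proposition 12.** *If some re-embedding $eU$ is detected, then $U$ is generated.*

*Proof.* Fix closed tubes $J_i\subset U$ around the basis knots $k_i$. For $\bigcup J_i\subset O\Subset U$ put
$$L(O)=A(O)\vee\bigvee_i\mathcal N(J_i)''.$$
Take $\gamma,Y,\beta$ from Section 4. Let $\rho=Y(\cdot\otimes1)Y^*$, which equals $\gamma$ on $\mathfrak A(U)$. We enlarge $O$ as needed.

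*Step 1: the entries of $Y$ lie in some $L(O)$.* In $\tilde S$, let $\tilde Y$ implement the endomorphism $\alpha_e\rho\,\alpha_e^{-1}$ of $\mathfrak A(eU)$. By (5), $y\mapsto\tilde Y^*y\tilde Y$ is a symmetry of the exterior of $eU$. Apply Lemma 11 to this symmetry and the detecting knots $l_j$. We obtain a decomposable $\tilde Z$, whose fibres are products of elements of the $\mathcal N(eJ_i)$, such that the entries of $\tilde Y\tilde Z$ commute with all $W_h(l_j)$.

Since $eU$ is detected, these entries lie in some $A(eO)$. Apply $\alpha_e^{-1}$ to them to obtain a unitary $w$ with entries in $A(O)$. Let $W_\xi$ be the fibres of $\tilde Z$, transported back to $S$. By (3), $w^*\rho(a)w$ is the decomposable operator
$$w^*\rho(a)w=(W_\xi^*aW_\xi)_\xi \tag{7}$$
for $a\in\mathfrak A(U)$. The undetermined phases of the $W_\xi$ do not matter here.

Equation (7) holds trivially for $a$ localized outside a large compact subset of $U$. The operators satisfying (7) form a $*$-algebra closed under strong limits of bounded sequences. By Kaplansky's density theorem and separability, (7) holds on all of $\mathcal L(\mathcal H)$.

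For $y\in L(O)'$ it gives $\rho(y)=w(y\otimes1)w^*=y$. So $y$ commutes with the entries of $Y$, which proves the claim. In particular, $\beta$ maps each $B(K)$ into some $L(O)\otimes\mathcal L(\mathcal K)$.

*Step 2: untwisting $\beta$.* Apply Lemma 11 to $\beta$, the $k_i$, and a basis of the exterior of $U$. This gives $c_i$, $C$ and $Z$. We claim that $\beta(x)$ commutes with $1\otimes C$ for every $x\in B(K)$, $K\subset U$.

By Mayer–Vietoris, $H_1(U\setminus K)\to H_1(U)\oplus H_1(S\setminus K)$ is onto. So there is a link $l\subset U\setminus K$ that is homologous to $k_i$ in $U$ and null-homologous in $S\setminus K$. By Lemma 10, $W=W_g(l)$ lies in $\mathfrak A(S\setminus K)$, and $\beta(W)=W\otimes c_i(g)$. Both $\beta(W)$ and $W\otimes1$ commute with $\beta(x)$. This proves the claim.

The fibres of $Z$ normalize $L(O)$, so $Z$ normalizes $L(O)\otimes C'$. Hence $\beta'=\operatorname{Ad}Z^*\circ\beta$ is injective, maps each $B(K)$ into some $L(O)\otimes\mathcal L(\mathcal K)$, and satisfies $\beta'(y)=y\otimes1$ on every $L(O)$.

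*Step 3: conclusion.* Let $x\in\mathfrak B(U)$, with $\beta'(x)\in L(O)\otimes\mathcal L(\mathcal K)$. Choose a type I factor $F$ with $L(O)\subset F\subset\mathfrak B(U)$. Choose $O_1\supset O$ with $\beta'(F)\subset L(O_1)\otimes\mathcal L(\mathcal K)$.

A type I$_\infty$ factor localized in $U\setminus\bar O_1$ provides a normal unital embedding
$$\iota:L(O_1)\otimes\mathcal L(\mathcal K)\to L(O_2),\qquad \iota(y\otimes1)=y.$$
Then $F_1=\iota\beta'(F)$ is a type I factor with $L(O)\subset F_1\subset L(O_2)$.

Let $e_{ij}$ be matrix units of $F_1$, and put $x_{ij}=\sum_pe_{pi}\,x\,e_{jp}\in\mathfrak B(U)$. Since $\beta'(x)\in F_1\otimes\mathcal L(\mathcal K)$, we have $\beta'(x_{ij})\in1\otimes\mathcal L(\mathcal K)$. By injectivity of $\beta'$, the operator $x_{ij}$ commutes with $\mathfrak A(U)$. By (2) it is a scalar. Therefore $x=\sum x_{ij}e_{ij}\in F_1\subset L(O_2)$. ∎

### Proof of (c)

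We use two observations, valid for every metric.

First, *if all domains isotopic to the exterior of $U$ are generated, then $U$ is detected.* Let $x\in B(K)$, $K\subset U$, commute with all $W_h(l_j)$. Choose $K\subset U_1\prec U_2\prec U$. By (1) for the exterior of $U_1$, the operator $x$ commutes with $B(S\setminus U_2)$. So $x\in A(U_2)\subset\mathfrak A(U)$.

Second, by Lemma 2, *a union of detected domains is detected if they lie, together with their detecting knots, in balls with disjoint closures.*

Standard handlebodies are detected by Lemma 9(i). By the second observation and Proposition 12, every disjoint union of handlebodies is generated, however it is knotted or linked. By the first observation, its exterior is detected.

Fox's theorem [10] states that every compact connected 3-submanifold of $S^3$ can be re-embedded with exterior a disjoint union of handlebodies. Apply it to each component of an arbitrary domain, and place the results in disjoint balls. This gives a detected re-embedding. So every domain is generated by Proposition 12, and then detected by the first observation.

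Finally, Lemma 10 gives a homomorphism $H_1(U;\mathbb Z)\otimes G\to\mathcal G(U)$. By (a), (b) and Alexander duality, any loop operator in $U$ has the same commutators with all $W_h(l_j)$ as $\prod_iW_{g_i}(k_i)$, for exactly one $(g_i)\in G^n$. Since $U$ is detected, the homomorphism is bijective. ∎

## 8. Proof of (d)

For a knot $k\subset U$, transport induces an isomorphism $\tau_k:G\to\tilde G$ of charge groups, invariant under isotopy in $U$. As $U$ is connected, all small circles give the same isomorphism $\tau$.

Applying (3) to a small meridian of $k$ gives $\tilde\omega(\tau_kg,\tau h)=\omega(g,h)$. This holds in particular when $k$ is a small circle, so $\tau_k=\tau$ for every $k$. Since $e$ preserves linking numbers, (b) shows that transport preserves the commutators of loop operators on disjoint knots.

Take $\tilde Y$ as in Step 1 of Proposition 12, and define
$$\Phi(x)=\tilde Y^*\alpha_e(\gamma(x))\tilde Y,\qquad x\in\mathfrak B(U).$$
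Then $\Phi(a)=\alpha_e(a)\otimes1$ on $\mathfrak A(U)$. As in Lemma 11, $\Phi(W)=\tilde W\otimes c(W)$ for loop operators $W$, where $c(W)$ depends up to a phase only on the class of $W$. Any two classes have representatives on disjoint links, so the $c(W)$ commute. By (c), $\Phi$ takes values in $\mathcal L(\mathcal H_{\tilde S})\otimes C$ with $C$ abelian.

Write $\mathfrak B(U)$ as an increasing union of type I factors $F_n$, and disintegrate the images of their matrix units. For almost every $\xi$ this gives a unital homomorphism $\Phi_\xi:\mathfrak B(U)\to\mathfrak B(eU)$ that is normal on each $F_n$ and extends $\alpha_e$. Only countably many conditions are involved, so we may fix such a $\xi$.

The map $\Phi_\xi$ is injective because the $F_n$ are factors. By (2) and (3), $\Phi_\xi(W)$ is a multiple of $\tilde W$. So $\Phi_\xi$ is onto, by (c) for $eU$. By (2) it maps $B(K)$ onto $B(eK)$. ∎

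## 9. The Maxwell field

**Proposition 13.** *The free electromagnetic field satisfies (A1)–(A6), with $G=\mathbb R^2$.*

*Proof.* On $M$, the operator $D=d\,*$ is self-adjoint and invertible on exact two-forms, where $D^2=\Delta$. Let $\mathfrak h$ be the space of complex exact two-forms of Sobolev class $H^{-1/2}$. Their real and imaginary parts are the magnetic and electric fields.

Give $\mathfrak h$ the real inner product $\operatorname{Re}\langle f,\Delta^{-1/2}f'\rangle$ and the complex structure $i\operatorname{sgn}D$. The symplectic form is $\sigma(f,da)=\operatorname{Im}\int\bar f\wedge a$. On the Fock space over $\mathfrak h$, let $A(O)$ be generated by the Weyl operators $w(da)$, with $a$ smooth and compactly supported in $O$. Then (A1) is immediate.

*(A2).* An isometry maps $da$ to $d(e_*a)$ and preserves $\sigma$. The operator $\Delta^{-1/2}$ is pseudodifferential, with symbol determined locally by the metric. So on forms supported in $\bar O$ the two inner products are equivalent and differ by a smooth kernel, hence by a trace-class operator. By the Araki–Yamagami criterion [2] and the Powers–Størmer inequality, the two vacua are quasi-equivalent on the Weyl algebra of $O$; compare [20]. The vacuum is faithful on the centre of $A(O)$, which is generated by the Weyl operators of an isotropic subspace [1]. This gives $\alpha_e$.

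*(A5), (A6).* By Araki's duality theorem [1], $B(K)$ is generated by the $w(f)$ with $f\in\mathfrak h$ supported in $K$. Write $f=da$ with $a$ coexact. Then $a\in H^{1/2}$ is smooth off $K$. Choose $K\subset U_1\prec U$ and a cutoff $\chi$ supported in $U_1$ and equal to $1$ near $K$.

Smoothing $\chi a$ shows that $w(d(\chi a))\in A(U_1)$. The remainder $d((1-\chi)a)$ is smooth, exact on $M$, and compactly supported in $U_1$. The map $H^2_c(U_1)\to H^2(M)$ is Poincaré dual to $H_1(U_1)\to H_1(M)$. This map is injective for unions of balls, and for halves because a closed half is a retract. So the remainder has a primitive compactly supported in $U_1$, and $w(f)\in A(U_1)$.

*(A4).* Every nonempty open set contains a canonical pair, hence a type I$_\infty$ factor. We may assume $O'\ne S$. Choose domains $O\subset U_1\prec U_2\prec U_3\subset O'$, and embed $U_3$ isometrically as a half of some $M$. Let $X=M\setminus\bar U_2$.

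Apply (A2) to the map that places $U_1$ and $X$ in different components of $M\sqcup M$. It gives $A(U_1)\vee A(X)\cong A(U_1)\otimes A(X)$. The commutants are properly infinite, so this isomorphism is spatial. We obtain a type I$_\infty$ factor between $A(U_1)$ and $A(X)'\subset\mathfrak A(U_3)$, and (A2) carries it back to $S$.

*(A3).* Interpolate between the two metrics during a short time, keeping them fixed outside $K$. Solve Maxwell's equation $\partial_tf=i\,d*_tf$, and then evolve backwards for the same time with the final static metric. The resulting map $\Theta$ is bounded, invertible and symplectic. Potentials evolve by $\partial_ta=i*_tda$. By finite propagation speed, $\Theta^{\pm1}$ spreads their supports by less than $\varepsilon$, and $\Theta$ is the identity away from $K_\varepsilon$.

It remains to implement $\Theta$, for which we use the argument of [11]. The spacetime form $f+i\,dt\wedge*_tf$ is closed and co-closed, so it solves the wave equation. If its initial datum lies in the positive spectral subspace of $D$, its wave front set in the static past lies in one half of the light cone. By propagation of singularities this remains true in the static future. So the negative spectral part of $\Theta f$ is smooth. The same holds with signs exchanged. By the closed graph theorem the two off-diagonal blocks of $\Theta$ are smoothing, hence Hilbert–Schmidt. Shale's theorem [19] gives $\kappa$.

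*The group.* For a solid torus $T$, the proof of (A5) shows that $\mathfrak B(T)$ is generated by $\mathfrak A(T)$ and the Weyl operators of closed forms compactly supported in $T$. These are loop operators, labelled by their flux $z\in H^2_c(T;\mathbb C)=\mathbb C$. Their pairing on a Hopf link is $e^{i\operatorname{Im}\bar zz'}$, up to normalization. So the subgroup $\mathbb C\subset G$ has trivial annihilator, and $\omega$ already restricts to a self-duality on it. Hence $G=\mathbb C=\mathbb R^2$. ∎

For this model, part (b) is the exponentiated form of the linking commutator of [5, 17].
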